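\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\gd}{\langle d\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A direct proof of McShane's identity for Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{TWZ}, Tan, Wong and Zhang showed that McShane's identity holds modulo $\pi i$ for classical Schottky groups, by analytic continuation from the case of bordered hyperbolic surfaces. We give a direct proof which assumes neither that case nor any property of Schottky space. The series is obtained as a limit of finite telescoping sums on the limit set, and its terms are evaluated by one $2\times2$ determinant. The proof applies equally to non-classical Schottky groups.
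\end{abstract}

\maketitle

\section{Introduction}

McShane \cite{McS} discovered a series in the lengths of the simple closed geodesics on a cusped hyperbolic surface whose sum does not depend on the hyperbolic structure. Its analogue for surfaces with geodesic boundary is due to Mirzakhani \cite{Mir} and, independently, to Tan, Wong and Zhang \cite{TWZcone}. It involves two functions.

\begin{defn}
With the imaginary part of $\log$ taken in $(-\pi,\pi]$, put
\[
G(x,y,z)=\log\frac{e^{x}+e^{y+z}}{e^{-x}+e^{y+z}},\qquad
S(x,y,z)=\frac12\log\frac{\cosh z+\cosh(x+y)}{\cosh z+\cosh(x-y)}.
\]
\end{defn}

These are the functions of \cite{TWZ}, rewritten using $2\tanh^{-1}u=\log\frac{1+u}{1-u}$. We quote the following theorem for context only.

\begin{thm}[\cite{Mir,TWZcone}]\label{thm:real}
On a compact orientable hyperbolic surface with geodesic boundary components $\Delta_0,\dots,\Delta_m$ of lengths $L_0,\dots,L_m$,
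\[
\sum_{\{\alpha,\beta\}}G\Big(\frac{L_0}2,\frac{|\alpha|}2,\frac{|\beta|}2\Big)
+\sum_{j=1}^m\sum_\beta S\Big(\frac{L_0}2,\frac{L_j}2,\frac{|\beta|}2\Big)=\frac{L_0}2 .
\]
Here $\alpha$ and $\beta$ are simple closed geodesics, possibly on the boundary. In the first sum $\Delta_0,\alpha,\beta$ bound a pair of pants, and in the second $\Delta_0,\Delta_j,\beta$ do.
\end{thm}

The main theorem of \cite{TWZ} says that the identity survives, modulo $\pi i$, when the surface group is replaced by any marked classical Schottky group of the same rank, and lengths by complex lengths. It is Theorem \ref{thm:main} below.

\begin{rmk}\label{rmk:earlier}
There are three earlier approaches to identities of this kind.
\begin{enumerate}
\item[(i)] The proof in \cite{TWZ} starts from Theorem \ref{thm:real}. That theorem rests on an analysis of simple geodesic rays, the Birman--Series theorem \cite{BS} and hyperbolic trigonometry. The proof then needs the connectedness of classical Schottky space, locally uniform convergence on that space, and analytic continuation.
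\item[(ii)] Kim, Kim and Tan \cite{KKT}, following Labourie and McShane \cite{LM}, sum complex gaps on the limit set. This is the approach closest to ours. Their theorem concerns small deformations of a fuchsian group. Its proof quotes the classification of gaps from \cite{McS,Mir}, the Hausdorff dimension theorem of \cite{BS}, and the H\"older continuity of the boundary map. For quasifuchsian punctured surface groups see also \cite{AMS}.
\item[(iii)] Bowditch \cite{Bow} treated the punctured torus by passing to the limit in a finite identity on a tree, and \cite{TWZmarkoff} extends this to the one-holed torus. The version for higher genus by Labourie and Tan \cite{LT} uses a coding by flips of triangulations, together with \cite{BS}.
\end{enumerate}
\end{rmk}

In this paper we work with one Schottky group at a time and prove everything needed, apart from textbook facts recalled in \S\ref{s:schottky}. The starting point is that a geodesic crosses its image under a hyperbolic isometry $v$ exactly when its ends lie on the same side of the axis of $v$ and more than one period apart. So each group element $v$ excludes an explicit interval $U_v$ of endpoints of simple rays. We define a set $K$ by deleting all these intervals from the limit set. The gaps of $K$ then turn out to be unions of two of the $U_v$, or intervals of discontinuity, and to see this we need neither laminations nor the geometry of geodesics inside a pair of pants. The complex width of a gap is read off from a determinant. Finally, $K$ is covered by polynomially many exponentially small discs, and this one estimate gives both the convergence and the value of the series. No deformation, measure theory or trigonometry is involved.

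Several ideas are borrowed. The description of the gaps is due to McShane and Mirzakhani, and its formulation by fixed points and linking is in \cite{LM}. Stopping a geodesic at its first self-intersection is standard in this subject; see \cite{TWZcone}, and \cite{Hu}, from which we take the word ``lasso''. For surfaces with one cusp, an elementary equivariant treatment of the gaps was given by Goodman-Strauss and Rieck \cite{GR}. The cusped analogues of the intervals $U_v$, for simple loops $v$, appear in Bowditch and Sakuma \cite{BoS}. Lemma \ref{lem:count} is the diagram count of \cite{BS}, which is also used in \cite{TWZ}. What we add is the short derivation of the gaps from Lemma \ref{lem:cross}, the computation in Lemma \ref{lem:width}, and their assembly into a complete proof.

Section \ref{s:schottky} contains the background, \S\ref{s:main} the theorem and its proof, and \S\ref{s:example} an example in which all the gaps can be listed.

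\section{Marked Schottky groups}\label{s:schottky}

Let $F$ be the free group on $a_1,\dots,a_n$, where $n\ge2$. The \emph{letters} are the elements $a_i^{\pm1}$, and all words are reduced.

\begin{defn}
A \emph{marked Schottky group} is a representation $\rho:F\to\mathrm{PSL}(2,\C)$ for which there are disjoint closed Jordan discs $D_s$ in the Riemann sphere, one for each letter $s$, such that $\rho(s)$ maps the exterior of $D_{s^{-1}}$ onto the interior of $D_s$. It is \emph{classical} if the discs can be chosen round.
\end{defn}

For a word $w=s_1\cdots s_N$ put $D_w=\rho(s_1\cdots s_{N-1})D_{s_N}$. The discs of distinct words of equal length are disjoint, and $D_{ws}\subset\inte D_w$ whenever $ws$ is reduced.

\begin{lem}\label{lem:shrink}
There is $\theta<1$ such that the discs $D_w$ with $w$ of length $N$ have spherical diameter $O(\theta^N)$.
\end{lem}

\begin{proof}
If $ss'$ is reduced, then $\rho(s)$ maps $\inte D_{s'}$ into the compact subset $D_{ss'}$ of $\inte D_s$. By the Schwarz--Pick lemma it contracts the Poincar\'e metrics by a factor $\theta<1$, which we may take to be the same for all $s,s'$. Hence $D_w=\rho(s_1\cdots s_{N-2})D_{s_{N-1}s_N}$ has Poincar\'e diameter $O(\theta^N)$ in $\inte D_{s_1}$. It lies in the compact set $D_{s_1s_2}$, on which the Poincar\'e and spherical distances are comparable.
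\end{proof}

An infinite word $s_1s_2\cdots$ therefore determines a point $\bigcap_N D_{s_1\cdots s_N}$. This is the usual equivariant homeomorphism from the Cantor set of infinite words onto the limit set of $\rho$. For $v\ne1$ the map $\rho(v)$ is loxodromic, and its attracting fixed point corresponds to the reduced form of $vvv\cdots$.

\begin{defn}
A \emph{fuchsian marking} is a marked Schottky group $\rho_0$ which, after conjugation, takes values in $\mathrm{PSL}(2,\R)$ and has discs bounded by circles orthogonal to $\R$. The convex core of $\HH/\rho_0(F)$ is denoted by $M_0$, and its boundary components by $\Delta_0,\dots,\Delta_m$.
\end{defn}

Fix a fuchsian marking, and let $F$ act on $\HH\cup\partial\HH$ through it. Write $E_w$ for its discs, $\Lambda\subset\partial\HH$ for its limit set, and $v^+,v^-$ for the attracting and repelling fixed points of $v\ne1$. Given any marked Schottky group $\rho$, matching points with the same infinite word defines a continuous injection $\xi:\Lambda\to\C\cup\{\infty\}$ such that
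\begin{equation}\label{eq:xi}
\xi(vt)=\rho(v)\xi(t),\qquad \xi(\Lambda\cap E_w)\subset D_w .
\end{equation}
It sends $v^+$ and $v^-$ to the attracting and repelling fixed points of $\rho(v)$.

Write $g\sim h$ if $g$ is conjugate to $h^{\pm1}$. The classes $[g]\in F/{\sim}$ are the free homotopy classes of unoriented closed curves on $M_0$. Let $[d_j]$ be the class of $\Delta_j$. We use the following standard facts; see \cite{Mas} for (A), and \cite[Chapters 1 and 2]{FM} for (B) and (C).

\begin{enumerate}
\item[(A)] Put $\Omega=\partial\HH\setminus\Lambda$. Then $\HH\cup\Omega$ is the universal cover of the compact orientable surface $M=(\HH\cup\Omega)/F$. This surface is $M_0$ with collars attached, and we identify the two topologically. Each component of $\Omega$, which we call a \emph{hole}, covers some $\Delta_j$. Its stabilizer is generated by an element of class $[d_j]$, whose fixed points are the ends of the hole.
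\item[(B)] A non-trivial element represented by a simple closed curve is not a proper power. So such an element $v$ is determined by $v^+$.
\item[(C)] Let $\alpha$ be a simple arc in $M$ with both ends on $\Delta_0$ which is \emph{essential}, that is, not homotopic into $\Delta_0$. A regular neighbourhood of $\Delta_0\cup\alpha$ is a pair of pants. This gives a bijection from the homotopy classes of such unoriented arcs, with ends free to slide, to the isotopy classes of pairs of pants having $\Delta_0$ as a cuff. Such a pair of pants is determined by the classes of its other two cuffs.
\end{enumerate}
Here and below, the cuffs of a pair of pants are understood to be homotopically non-trivial.

\section{The identity for Schottky groups}\label{s:main}

\begin{defn}
Let $\mathcal P$ be the set of unordered pairs $\{[g],[h]\}$ which bound, with $\Delta_0$, an embedded pair of pants in $M_0$. One or both may be boundary classes. For $1\le j\le m$, let $\mathcal B_j$ be the set of classes $[h]$ which bound such a pair of pants with $\Delta_0$ and $\Delta_j$.
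\end{defn}

\begin{defn}
Let $\tilde\rho:F\to\mathrm{SL}(2,\C)$ be a lift of $\rho$. The \emph{half length} $\lambda(g)\in\C/2\pi i\Z$ of $g\neq1$ is given by
\[
2\cosh\lambda(g)=-\tr\tilde\rho(g),\qquad \Re\,\lambda(g)>0 .
\]
It depends only on $[g]$, and is written $l(\tilde\rho(g))/2$ in \cite{TWZ}.
\end{defn}

\begin{thm}\label{thm:main}
Let $\rho$ be a marked Schottky group and $\tilde\rho$ any lift of it to $\mathrm{SL}(2,\C)$. Define $\mathcal P$ and $\mathcal B_j$ using any fuchsian marking. Then
\[
\sum_{\{[g],[h]\}\in\mathcal P}G\big(\lambda(d_0),\lambda(g),\lambda(h)\big)
+\sum_{j=1}^m\sum_{[h]\in\mathcal B_j}S\big(\lambda(d_0),\lambda(d_j),\lambda(h)\big)
\equiv\lambda(d_0)
\]
modulo $\pi i$. Every term is finite and every series converges absolutely.
\end{thm}

\begin{rmk}
For classical $\rho$ this is the main theorem of \cite{TWZ} (Theorem 3.4 in the arXiv version). That paper also records, as a separate corollary, that the modulus can be improved to $2\pi i$ when $m=0$. We do not reprove that corollary.
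\end{rmk}

We begin the proof with a normalization. The complement of the interiors of the discs $E_s$ is a fundamental domain for $F$ on $\HH\cup\Omega$. So we can choose a point $o\in\Omega$ over $\Delta_0$ outside all the $E_s$. Conjugate $\rho_0$ so that the hole containing $o$ is
\[
A=(-\infty,0).
\]
Its stabilizer is generated by an element $d:t\mapsto ct$ with $c>1$ and $[d]=[d_0]$.

Let $v\notin\gd$. The hole $vA$ is different from $A$, and $\Lambda$ has no isolated points, so $v^\pm$ and the closure of $vA$ lie in $(0,\infty)$. Along one of the two arcs of $\partial\HH$ from $v^-$ to $v^+$ we meet $v^{-1}A$, $A$, $vA$ in this order. Hence one of the following holds:
\begin{align}
vA&<v^+<v^-<v^{-1}A,\label{eq:I}\\
v^{-1}A&<v^-<v^+<vA.\label{eq:II}
\end{align}
Let $U_v$ be the interior of the smallest interval containing $vA$ and $v^+$, and put
\[
K=\big(\Lambda\cap(0,\infty)\big)\setminus\bigcup_{v\notin\gd}U_v .
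\]
This set is closed in $(0,\infty)$ and invariant under $d$. The components of $(0,\infty)\setminus K$ are its \emph{gaps}.

Two pairs of points of $\partial\HH$ are \emph{linked} if the four points are distinct and alternate around the circle. Paths in the closed disc with linked ends must meet, and two distinct geodesics meet in $\HH$ only if their ends are linked.

\begin{lem}\label{lem:cross}
Let $p<0<t$.
\begin{enumerate}
\item[(i)] If $\{p,t\}$ and $\{vp,vt\}$ are linked, then $v\notin\gd$ and $t\in U_v\cup U_{v^{-1}}$.
\item[(ii)] If $t\in\Lambda$, then $t\in K$ if and only if $\{p,t\}$ is linked with none of its translates.
\end{enumerate}
\end{lem}

\begin{proof}
The fixed points of $v\ne1$ cut the circle into two open arcs, on each of which $v$ moves points towards $v^+$. If $t$ is fixed, or if $p$ and $t$ lie on different arcs, then the pairs are not linked. This covers $v\in\gd$. If $p$ and $t$ lie on the same arc, give it a coordinate in which $v$ is translation by $1$. The pairs are linked exactly when the coordinates of $p$ and $t$ differ by more than $1$, that is, when $t$ lies strictly between $vp$ and $v^+$ or strictly between $v^{-1}p$ and $v^-$.

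These two intervals are contained in $U_v$ and $U_{v^{-1}}$, which proves (i). They contain all the limit points of $U_v$ and $U_{v^{-1}}$, since the holes $v^{\pm1}A$ contain none. This proves (ii).
\end{proof}

Next we describe the elements which produce the gaps.

\begin{defn}
An element $g\notin\gd$ is \emph{admissible} if, for some $p,q$ with $dp<q<p<0$, there is a path from $p$ to $gq$ which projects to a properly embedded arc in $M$.

A \emph{lasso} consists of a simple closed curve, either interior to $M$ or equal to some $\Delta_j$ with $j\ge1$, together with a \emph{tail}. The tail is a simple arc from $\Delta_0$ to the curve whose interior misses the curve and $\partial M$. Lift the tail to start in $A$. Going out along the tail, once round the curve in either direction, and back defines two elements $v^{\pm1}$ of $F$. If they are not in $\gd$ we call them \emph{lasso elements}.
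\end{defn}

\begin{lem}\label{lem:lasso}\leavevmode
\begin{enumerate}
\item[(i)] If $g$ is admissible, then $g$ and $gd$ are lasso elements, $g$ satisfies \eqref{eq:I}, and $gd$ satisfies \eqref{eq:II}.
\item[(ii)] If $v$ is a lasso element, then $v=g$ or $v=gd$ for some admissible $g$.
\item[(iii)] If $v$ is a lasso element, then $v^+,v^-\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $h=gd$ and $q'=d^{-1}q$, so that $q<p<q'<0$. Let $\tilde\alpha$ be the given path from $p$ to $gq=hq'$, and $\alpha$ its projection. The segments $[q,p]$ and $[p,q']$ project to the two arcs into which the ends of $\alpha$ cut $\Delta_0$. Closing up $\alpha$ with these arcs gives simple loops representing $g$ and $h$. Each becomes a lasso when pushed into the interior of $M$, the track of the base point being the tail.

The path $g^{-1}\tilde\alpha$ from $q$ to $g^{-1}p$ is disjoint from $\tilde\alpha$. Since $q<p$, this forces $gq<g^{-1}p$, so $g$ satisfies \eqref{eq:I}. Likewise $h^{-1}\tilde\alpha$ runs from $q'$ to $h^{-1}p$, and $p<q'$ forces $h^{-1}p<hq'$. So $h$ satisfies \eqref{eq:II}.

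(ii) The frontier of a thin neighbourhood of the lasso contains a simple arc which runs out along one side of the tail, round the curve, and back along the other side. Suitably oriented, it lifts to a path from $p$ to $vq$, where $p,q\in A$ are distinct and close together. If $q<p$, then $v$ is admissible. If $q>p$, then $dp<dq<p$ and $vq=(vd^{-1})(dq)$, so $vd^{-1}$ is admissible.

(iii) Follow the tail until it enters a thin collar of the curve, and then spiral in towards the curve for ever. This ray is embedded. Its lift starts at some $p\in A$ and follows the $v$-invariant lift of the curve, so it converges to $v^+$ or to $v^-$ according to the direction of the spiral. The lift is disjoint from its translates, so $\{p,v^\pm\}$ is linked with none of its translates. Now apply Lemma \ref{lem:cross}(ii).
\end{proof}

\begin{prop}\label{prop:gaps}
The gaps of $K$ are the following intervals, each listed once:
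\begin{align*}
J_g&=\big((gd)^+,g^+\big), &&g\text{ admissible};\\
J'_g&=(g^+,g^-), &&g\text{ admissible and }[g]=[d_j]\text{ for some }j\ge1 .
\end{align*}
\end{prop}

\begin{proof}
By Lemma \ref{lem:lasso}(i) we have $(gd)^+<gdA=gA<g^+$, so that
\[
J_g=U_{gd}\cup U_g .
\]
By (A), $J_g'$ is a hole. Thus all these intervals miss $K$. Their endpoints lie in $K$ by Lemma \ref{lem:lasso}(iii), so they are gaps. There are no repetitions, because $g^+$ determines $g$ by (B), and because $J_g$ contains limit points (the ends of $gA$) while a hole does not.

Since $\Omega$ is dense in the circle, it remains to show that every positive $t\in\Omega$ lies in a listed interval. Choose $p<0$ outside the orbit of $t$. The geodesic from $p$ to $t$ projects to a compact immersed arc $\gamma$ in $M$ with distinct ends. There are three cases.

\emph{The arc $\gamma$ is not simple.} Stop it when it first returns to a point already visited. The result is a lasso, with elements $v^{\pm1}$ say, and the geodesic from $p$ to $t$ meets its translate by $v$ in $\HH$. The two geodesics are distinct since $vp\notin\{p,t\}$, so their ends are linked. By Lemma \ref{lem:cross}(i), $v\notin\gd$ and $t\in U_v\cup U_{v^{-1}}$. By Lemma \ref{lem:lasso}(ii), each of $U_v$ and $U_{v^{-1}}$ lies in some $J_g$.

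\emph{The arc $\gamma$ is simple and ends on $\Delta_0$.} Write $t=gq$ with $dp<q<p$. Then $g$ is admissible and $t\in gA\subset J_g$.

\emph{The arc $\gamma$ is simple and ends on $\Delta_j$, $j\ge1$.} Then $\gamma\cup\Delta_j$ is a lasso, and its two elements are the generators of the stabilizer of the hole containing $t$. Let $v$ be the one with $v^+<v^-$. It does not satisfy \eqref{eq:II}, so it is admissible by Lemma \ref{lem:lasso}(i) and (ii). Hence $t\in J'_v$.
\end{proof}

Let $\mathcal A$ be the set of admissible elements modulo conjugation by powers of $d$. Conjugating $g$ by $d$ moves its gaps by $d$, so $\mathcal A$ indexes the $\gd$-orbits of the gaps $J_g$.

\begin{lem}\label{lem:pants}
The map $g\mapsto\{[g],[gd]\}$ sends $\mathcal A$ two-to-one onto $\mathcal P$. For $j\ge1$, the map $g\mapsto[gd]$ is a bijection from $\{g\in\mathcal A:[g]=[d_j]\}$ to $\mathcal B_j$.
\end{lem}

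\begin{proof}
Every oriented essential simple arc $\alpha$ from $\Delta_0$ to itself arises from an admissible $g$. The homotopy class of $\alpha$ is recorded by the $\gd$-orbit of the hole $gA$. This hole determines $g$, since it lies in the gap $J_g$. So $\mathcal A$ is the set of homotopy classes of these oriented arcs.

By the proof of Lemma \ref{lem:lasso}(i), the pair of pants of $\alpha$ has cuffs $\Delta_0$, $[g]$ and $[gd]$. Reversing $\alpha$ replaces $g$ by $g^{-1}d^{-1}$, and so interchanges $[g]$ and $[gd]$. Reversal always changes the homotopy class, because $d^{-1}g^{-1}A<gA<g^{-1}A$ by the same lemma, so that $gA$ is not in the $\gd$-orbit of $g^{-1}A$. Both assertions now follow from (C), since $\Delta_j$ accounts for at most one cuff of a pair of pants.
\end{proof}

So far only $\rho_0$ has been involved. Now put $x=\lambda(d)$ and conjugate $\tilde\rho$ so that $\tilde\rho(d)=-\operatorname{diag}(e^x,e^{-x})$. Then $\xi$ fixes $0$ and $\infty$, and $\xi(dt)=e^{2x}\xi(t)$. As $\xi$ is injective, it maps $K$ into $\C\setminus\{0\}$. For $a,b\in K$ define
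\[
\omega(a,b)=\log\frac{\xi(b)}{\xi(a)}\qquad\text{(principal value)}.
\]
For a gap $J=(a,b)$ we call $\omega(J)=\omega(a,b)$ its \emph{width}.

\begin{lem}\label{lem:width}
Let $g$ be admissible, $y=\lambda(g)$ and $z=\lambda(gd)$. Then
\[
\omega\big((gd)^+,g^+\big)=G(x,y,z),\qquad \omega(g^+,g^-)=2S(x,y,z).
\]
\end{lem}

\begin{proof}
Put $\eta=\xi((gd)^+)$, $\zeta=\xi(g^+)$ and $\zeta'=\xi(g^-)$. The column vector $(\zeta,1)$ is an eigenvector of $\tilde\rho(g)$ with eigenvalue $-e^y$, and $(\eta,1)$ is an eigenvector of $\tilde\rho(g)\tilde\rho(d)$ with eigenvalue $-e^z$. That is,
\[
\tilde\rho(g)\begin{pmatrix}\zeta&e^x\eta\\ 1&e^{-x}\end{pmatrix}
=\begin{pmatrix}-e^y\zeta&e^z\eta\\ -e^y&e^z\end{pmatrix}.
\]
Take determinants, and then repeat with $\zeta'$ and $-y$ in place of $\zeta$ and $y$. This gives
\[
\zeta\,(e^{-x}+e^{y+z})=\eta\,(e^x+e^{y+z}),\qquad
\zeta'\,(e^{-x}+e^{z-y})=\eta\,(e^x+e^{z-y}).
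\]
If one bracket in either equation vanished, so would the other, contradicting $e^x\ne e^{-x}$. The first equation is therefore the formula for $G$. Dividing the second by the first gives the formula for $S$:
\[
\frac{\zeta'}{\zeta}
=\frac{(e^x+e^{z-y})(e^{-x}+e^{y+z})}{(e^{-x}+e^{z-y})(e^x+e^{y+z})}
=\frac{\cosh z+\cosh(x+y)}{\cosh z+\cosh(x-y)}.\qedhere
\]
\end{proof}

The last ingredient is the count of Birman and Series.

\begin{lem}\label{lem:count}
For $N\ge2$, at most $4N^{2n^2}$ of the discs $E_w$ with $w$ of length $N$ meet $K$.
\end{lem}

\begin{proof}
Let $R$ be the convex polygon left in $\HH$ after removing the interiors of the discs $E_s$, with its sides labelled by the letters. Let $t\in K\cap E_w$, where $w=s_1\cdots s_N$, and put $w_i=s_1\cdots s_i$. The geodesic from $o$ to $t$ crosses $\partial E_{w_1},\dots,\partial E_{w_N}$ in turn. For $1\le i<N$, the element $w_i^{-1}$ carries the piece between the $i$th and $(i+1)$st crossings to a chord of $R$ from side $s_i^{-1}$ to side $s_{i+1}$. By Lemma \ref{lem:cross}(ii), the translates of the geodesic are pairwise disjoint, and hence so are these $N-1$ chords.

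Record the number of chords joining each pair of sides. Record also the positions, among the $2N-2$ endpoints, of the start of the first chord and the end of the last. There are at most $N^{n(2n-1)}(2N)^2\le4N^{2n^2}$ possible records.

The record determines $w$. Indeed, disjointness forces the endpoints on each side to be ordered according to the side at the other end, and forces chords joining the same two sides to be parallel. So the numbers determine which endpoints are joined by chords. Apart from the two recorded ones, the endpoints on side $s$ are matched in order with those on side $s^{-1}$ by the side pairing. We can therefore follow the chords from the first to the last and read off $s_1,\dots,s_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $K$ is non-empty by Proposition \ref{prop:gaps}. Fix $t_0\in K$ and put $K_0=K\cap[t_0,dt_0]$. The gaps in $[t_0,dt_0]$ represent each $\gd$-orbit of gaps exactly once.

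Call the non-empty sets $K_0\cap E_w$ with $w$ of length $N\ge2$ the \emph{blocks of level $N$}. There are at most $4N^{2n^2}$ of them. Since $o\notin E_w$, each $E_w$ meets $(0,\infty)$ in an interval, so the blocks follow one another along the line. The set $\xi(K_0)$ is a compact subset of $\C\setminus\{0\}$. Hence \eqref{eq:xi} and Lemma \ref{lem:shrink} give a constant $C$ such that
\begin{equation}\label{eq:small}
|\omega(a,b)|\le C\theta^N\qquad\text{whenever $a,b$ lie in one block of level $N$.}
\end{equation}

Let $\mathcal J_N$ be the set of gaps between consecutive blocks of level $N$. These finite sets increase with $N$ and exhaust the gaps in $[t_0,dt_0]$. A gap in $\mathcal J_{N+1}\setminus\mathcal J_N$ has both ends in one block of level $N$, so
\[
\sum_{J\in\mathcal J_{N+1}\setminus\mathcal J_N}|\omega(J)|\le4(N+1)^{2n^2}C\theta^N .
\]
The right side is summable in $N$. Thus the series of the widths of all gaps in $[t_0,dt_0]$ converges absolutely.

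Now pass from $t_0$ to $dt_0$ through the blocks $B$ of level $N$ and the gaps between them. The ratios of the values of $\xi$ telescope to $\xi(dt_0)/\xi(t_0)=e^{2x}$, so
\[
\sum_{J\in\mathcal J_N}\omega(J)+\sum_B\omega(\min B,\max B)\equiv2x\pmod{2\pi i}.
\]
By \eqref{eq:small} the second sum is $O(N^{2n^2}\theta^N)$. Letting $N\to\infty$, we find that the widths of the gaps in $[t_0,dt_0]$ add up to $2\lambda(d_0)$ modulo $2\pi i$.

By Proposition \ref{prop:gaps} and Lemmas \ref{lem:pants} and \ref{lem:width}, these gaps are as follows. Each $\{[g],[h]\}\in\mathcal P$ gives two gaps, both of width $G(\lambda(d_0),\lambda(g),\lambda(h))$ since $G$ is symmetric in its last two arguments. Each $[h]\in\mathcal B_j$ gives one gap, of width $2S(\lambda(d_0),\lambda(d_j),\lambda(h))$. Dividing by $2$ completes the proof.
\end{proof}

\section{An example: the three-holed sphere}\label{s:example}

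The orderings and signs above can be checked on the fuchsian group generated by
\[
d(t)=4t,\qquad g(t)=\frac{10t-72}{3t-20}.
\]
It has a lift in which $d$, $g$ and $gd$ all have trace $-5/2$, and $M_0$ is a three-holed sphere with these as its boundary classes. One finds
\[
(gd)^-=2,\quad (gd)^+=3,\quad gA=\big(\tfrac{10}3,\tfrac{18}5\big),\quad g^+=4,\quad g^-=6 .
\]
There is only one pair of pants, so $\mathcal A$ consists of $g$ and $h=g^{-1}d^{-1}$. The gaps in the period $[3,12]$ are
\[
J_g=(3,4),\qquad J'_g=(4,6),\qquad J_h=(6,8),\qquad J'_h=(8,12).
\]
For $\rho=\rho_0$ the three half lengths equal $\log2$. Then $G=\log\frac43$ and $2S=\log\frac32$, in agreement with Lemma \ref{lem:width}, and the theorem reduces to $\frac43\cdot\frac32\cdot\frac43\cdot\frac32=4$. For any other Schottky group of rank $2$, the images of the same five points under $\xi$ give
\[
G(x,y,z)+S(x,y,z)+S(x,z,y)\equiv x\pmod{\pi i},
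\]
where $x$, $y$, $z$ are the half lengths of $d$, $g$, $gd$.

\end{document}
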